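\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\mbf#1{{\mathbf{#1}}}
\def\ba{{\mathbf a}}
\def\C{{\mathbb C}}
\def\SG{{\mathfrak S}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\CZ{{\mathcal Z}}
\def\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}

\title[Weighted diagonal harmonics]{The $(n+1)^{n-1}$ theorem for weighted diagonal harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Bergeron, Garsia and Wallach that the common polynomial zeros of the operators $\sum_i a_i\,\partial_{x_i}^r\partial_{y_i}^s$, $r+s>0$, form a space of dimension $(n+1)^{n-1}$ whenever no nonempty subset of the weights $a_i$ has sum zero. We find the bigraded character of this space and an explicit generator for it, and we extend the theorem to a family of spaces of dimension $k(n+k)^{n-1}$.
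\end{abstract}

\maketitle

{\parskip=0pt\footnotesize\tableofcontents}
\parskip=8pt

\section{Introduction}

The harmonics of the symmetric group $\SG_n$ are the polynomials in $\mbf{x}=x_1,\ldots,x_n$ killed by the operators $\partial_{x_1}^r+\cdots+\partial_{x_n}^r$, for $r\ge1$. They form a space of dimension $n!$, spanned by the derivatives of $\Delta(\mbf{x})=\prod_{i<j}(x_i-x_j)$. With a second set of variables $\mbf{y}=y_1,\ldots,y_n$ one obtains the space $\CD_n$ of {\em diagonal harmonics}, the common zeros in $\C[\mbf{x},\mbf{y}]$ of the operators $\sum_i\partial_{x_i}^r\partial_{y_i}^s$ with $r+s>0$. Its structure was determined by Haiman~\cite{H02}, who proved that
\begin{enumerate}
\item[(a)] $\CD_n$ has dimension $(n+1)^{n-1}$, and bigraded Frobenius characteristic $\nabla e_n$;
\item[(b)] $\CD_n$ is generated from $\Delta(\mbf{x})$ by the derivatives $\partial_{x_i}$ and the polarization operators $E_m:=\sum_i y_i\,\partial_{x_i}^m$.
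\end{enumerate}
(The symmetric function notation is recalled in Section~\ref{sec_tools}.)

Bergeron, Garsia and Wallach~\cite{BGW} were led to attach weights $\ba=(a_1,\ldots,a_n)\in\C^n$ to the variables, because weighted power sums appear as the symbols of deformed Steenrod operators. Let us call $\ba$ {\em nonresonant} if
\begin{equation}\label{nonres}
\sum_{i\in L}a_i\neq0\qquad\text{for every nonempty }L\subseteq\{1,\ldots,n\}.
\end{equation}
They showed that, for $k\geq 1$, the polynomials $\sum_i a_ix_i^r$ with $k\le r<k+n$ form a regular sequence exactly when $\ba$ is nonresonant. The quotient then has dimension $k(k+1)\cdots(k+n-1)$. They went on to consider the space $\CD_n^{\ba}$ of polynomial solutions of the system
\begin{equation}\label{system}
\sum_{i=1}^n a_i\,\partial_{x_i}^r\partial_{y_i}^s\,f(\mbf{x},\mbf{y})=0,\qquad r+s>0,
\end{equation}
and conjectured \cite[Conjecture~3]{BGW} that its dimension is $(n+1)^{n-1}$ for all nonresonant $\ba$. They also predicted that its bigraded Hilbert series is that of $\CD_n$, and that (b) has a weighted analogue.

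The problems in one set of variables which motivated \cite{BGW} have seen recent progress: Dotsenko~\cite{Do} has proved the rational hit conjecture of Wood~\cite{Wo}, and a slightly weakened form of the conjecture of Hivert and Thi\'ery~\cite{HT}. We know of no earlier result on the diagonal conjecture. The aim of this paper is to prove it, together with both refinements. We write $\SG_\ba$ for the stabilizer of $\ba$ in $\SG_n$.

\begin{theo}\label{main}
Let $\ba\in\C^n$ be nonresonant.
\begin{enumerate}
\item[(a)] The spaces $\CD_n^{\ba}$ and $\CD_n$ are isomorphic as bigraded $\SG_\ba$-modules. In particular,
$$\dim\CD_n^{\ba}=(n+1)^{n-1}.$$
\item[(b)] For the explicit polynomial $\Delta_n^{\ba}(\mbf{x})$ of formula \eqref{delta}, we have
$$\CD_n^{\ba}=\C[\partial_{x_1},\ldots,\partial_{x_n},E_1,\ldots,E_n]\,\Delta_n^{\ba}(\mbf{x}).$$
\end{enumerate}
\end{theo}

For all other weights $\CD_n^\ba$ is infinite dimensional (Lemma~\ref{support}). We also obtain a diagonal version of the regular sequence theorem of \cite{BGW} for every $k\ge1$. Let $\CD_{n,k}^{\ba}$ be the space of polynomials satisfying those equations of \eqref{system} for which $r\ge k$ or $s\ge1$. Thus $\CD_{n,1}^{\ba}=\CD_n^{\ba}$.

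\begin{theo}\label{maink}
For nonresonant $\ba$ and all $k\ge1$,
$$\dim\CD_{n,k}^{\ba}=k\,(n+k)^{n-1}.$$
As a bigraded $\SG_\ba$-module, $\CD_{n,k}^{\ba}$ is the restriction of an $\SG_n$-module with Frobenius characteristic
$$\nabla e_n\!\left[Z\,\frac{1-q^k}{1-q}\right].$$
\end{theo}

Semicontinuity at $\ba=(1,\ldots,1)$ only gives $\dim\CD_n^\ba\le(n+1)^{n-1}$ for generic $\ba$. Nor does the argument of \cite{H02} apply as it stands, since it uses that the equations are pulled back from the symmetric power of the plane. Our approach is to add one more point to the $n$ points $(x_i,y_i)$, with weight $-(a_1+\cdots+a_n)$. On the isospectral Hilbert scheme of $n+1$ points, the infinite system \eqref{system} becomes a single section of a vector bundle of rank $n$. Condition \eqref{nonres} makes this section regular, and the terms of its Koszul complex do not depend on $\ba$. Haiman's Cohen--Macaulay and vanishing theorems are an essential input, so we do not obtain an independent proof of the unweighted case.

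\section{The dual quotients}

Put $Q_m:=\C[x_1,y_1,\ldots,x_m,y_m]$, and think of $P_i=(x_i,y_i)$ as a point in the plane with coordinates $x,y$. For $f\in\C[x,y]$, and for an ideal $K$ of $\C[x,y]$, set
$$\varphi_f:=\sum_{i=1}^n a_i\,f(P_i),\qquad I^{\ba}(K):=(\varphi_f\mid f\in K),\qquad R^{\ba}(K):=Q_n/I^{\ba}(K).$$
When $K=(x^k,y)$ we write $I^\ba_{n,k}$ and $R^{\ba}_{n,k}$, and we omit $k$ when it equals $1$.

The bilinear form $\langle f,g\rangle=(f(\partial_{\mbf{x}},\partial_{\mbf{y}})\,g)(0)$ is $\SG_n$-invariant and nondegenerate in each bidegree, and $\CD^{\ba}_{n,k}$ is the orthogonal of $I^{\ba}_{n,k}$. Hence $\CD^\ba_{n,k}$ is the bigraded dual of $R^\ba_{n,k}$. The group $\SG_\ba$ is a product of symmetric groups, so its representations are self-dual. Therefore
\begin{equation}\label{dual}
\CD^{\ba}_{n,k}\simeq R^{\ba}_{n,k}\qquad\text{as bigraded $\SG_\ba$-modules.}
\end{equation}

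\begin{lemm}\label{support}
Let $K$ be a proper ideal of finite colength. If $\ba$ is nonresonant, then at every zero $(P_1,\ldots,P_n)$ of $I^\ba(K)$ each $P_i$ is a zero of $K$, and so $R^\ba(K)$ is finite dimensional. Otherwise $R^\ba(K)$ is infinite dimensional.
\end{lemm}

\begin{proof}[\bf Proof.]
Suppose that $P_j$ is not a zero of $K$. There is an $f\in K$ equal to $1$ at $P_j$ and to $0$ at each $P_i\ne P_j$. The equation $\varphi_f=0$ then contradicts \eqref{nonres} for $L=\{i\mid P_i=P_j\}$. Conversely, suppose that \eqref{nonres} fails for $L$. We get infinitely many zeros of $I^\ba(K)$ by placing the $P_i$ with $i\in L$ at an arbitrary common point, and the others at a zero of $K$.
\end{proof}

\section{Tools from the Hilbert scheme}\label{sec_tools}

We use plethystic notation for symmetric functions in an alphabet $Z$, as in \cite{GH02}. In the Frobenius characteristic $\Frob$ of a bigraded module, $q$ records the degree in $\mbf{x}$ and $t$ the degree in $\mbf{y}$. We write $M=(1-q)(1-t)$, $[m]_q=(1-q^m)/(1-q)$ and $(q)_m=(1-q)\cdots(1-q^m)$. The cells of a partition $\mu$ are the pairs $(i,j)\in\mathbb{N}^2$ with $i<\mu_{j+1}$, and
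$$B_\mu=\sum_{(i,j)\in\mu}q^it^j,\qquad T_\mu=\prod_{(i,j)\in\mu}q^it^j,\qquad
\Pi_\mu=\prod_{(0,0)\ne(i,j)\in\mu}(1-q^it^j),$$
$$w_\mu=\prod_{c\in\mu}\big(q^{\mathrm{arm}(c)}-t^{\mathrm{leg}(c)+1}\big)\big(t^{\mathrm{leg}(c)}-q^{\mathrm{arm}(c)+1}\big).$$
The operator $\nabla$ multiplies the modified Macdonald polynomial $\widetilde H_\mu$ by $T_\mu$. The expansion of the power sum $p_N$ in this basis (see \cite{GH96}) gives
\begin{equation}\label{Phi}
\Phi_N:=\sum_{\mu\vdash N}\frac{T_\mu\Pi_\mu\widetilde H_\mu}{w_\mu}=\frac{(-1)^{N-1}\,\nabla p_N}{(1-q^N)(1-t^N)}.
\end{equation}

Let $H_N$ be the Hilbert scheme of ideals $J\subset\C[x,y]$ of colength $N$. Let $B$ be its tautological bundle, with fiber $\C[x,y]/J$ at $J$. Pullbacks of $B$ are again denoted by $B$. The {\em isospectral Hilbert scheme} $X_N$ is the reduced closed subscheme of $H_N\times(\C^2)^N$ formed by the $(J,P_1,\ldots,P_N)$ such that $P_1,\ldots,P_N$ are the zeros of $J$, listed with multiplicity. It is finite over $H_N$. Its projection to $(\C^2)^N$ is projective, and is an isomorphism over the locus of distinct points. Since $X_N$ is reduced, evaluation at $P_i$ is a well defined map $B\to\CO_{X_N}$.

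\begin{theo}[Haiman \cite{H01,H02}]\label{haiman}\
\begin{enumerate}
\item[(i)] $X_N$ is irreducible and Cohen--Macaulay, of dimension $2N$.
\item[(ii)] $H^i(X_N,B^{\otimes l})=0$ for $i>0$ and $l\ge0$. Moreover $H^0(X_N,\CO)=Q_N$, and the natural map $Q_N[x,y]\to H^0(X_N,B)$ is onto.
\item[(iii)] $\displaystyle\Frob H^0(X_N,\ext^jB)=\sum_{\mu\vdash N}e_j[B_\mu]\,\frac{T_\mu\widetilde H_\mu}{w_\mu}$.
\end{enumerate}
\end{theo}

Part (i) is the main result of \cite{H01}, and (ii) is contained in \cite[Theorem~2.1]{H02}. Since $\ext^jB$ is a direct summand of $B^{\otimes j}$, it has no higher cohomology either, and (iii) is the localization formula of \cite[Section~3]{H02} for this bundle.

We need the following standard charts (see \cite[Section~3]{H01}). Let $\ell,\ell'$ be independent linear forms in $x,y$, and write $\ell_i=\ell(P_i)$. The open subset $U_\ell\subset X_N$ on which $\ell$ generates the algebra $\C[x,y]/J$ is the affine space
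\begin{equation}\label{chart}
U_\ell=\Spec\C[\ell_1,\ldots,\ell_N,c_0,\ldots,c_{N-1}].
\end{equation}
On it $J=\big(\prod_i(\ell-\ell_i),\ \ell'-c(\ell)\big)$ and $\ell'(P_i)=c(\ell_i)$, where $c(\ell)=\sum_jc_j\ell^j$. The group $\SG_N$ permutes the $\ell_i$ and fixes the $c_j$.

The next estimate is also classical (compare \cite{Br,ES}). We include a short proof.

\begin{lemm}\label{punctual}
For $1\le r\le m$, let $H_{m,r}$ be the set of ideals $J\in H_m$ which vanish only at the origin and satisfy $J+(y)=(x^r,y)$. Then $\dim H_{m,r}\le m-r$. In particular, the ideals of colength $m$ which vanish only at a given point form a set of dimension at most $m-1$.
\end{lemm}

\begin{proof}[\bf Proof.]
We use induction on $m$. If $r=m$, then $J=(x^m,y)$. Otherwise $J':=(J:y)$ contains $J$ and has colength $m-r$, so it belongs to some $H_{m-r,r'}$. Since $J\cap(y)=yJ'$, we have
$$J=yJ'+(x^r+yh)$$
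for some polynomial $h$. Thus $J$ is determined by $J'$ and the class of $h$ in $\C[x,y]/J'$. This class solves the linear equation $yh=-x^r$, because $J\subset J'$. Multiplication by $y$ on $\C[x,y]/J'$ has a cokernel, hence also a kernel, of dimension $r'$. So the pairs $(J',h)$ form a family of dimension at most $(m-r-r')+r'$.
\end{proof}

Koszul complexes will always be used in the following form.

\begin{lemm}\label{koszul}
Let $\CF$ be a Cohen--Macaulay coherent sheaf of pure dimension $d$ on a variety $V$. Let $\CE$ be a vector bundle of rank $r$, and let $s:\CE\to\CO_V$ be a map whose zero set has dimension at most $d-r$. Suppose that the sheaves $\CF\otimes\ext^j\CE$, $j\geq 0$, have no higher cohomology. Then $\CG:=\CF/s(\CE)\CF$ is Cohen--Macaulay of pure dimension $d-r$ (or zero), it has no higher cohomology, and the sequence
$$0\to H^0(\CF\otimes\ext^r\CE)\to\cdots\to H^0(\CF\otimes\CE)\to H^0(\CF)\to H^0(\CG)\to0$$
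is exact.
\end{lemm}

\begin{proof}[\bf Proof.]
At a closed point of the support of $\CG$, the $r$ components of $s$ lower the dimension of a Cohen--Macaulay module by $r$. They therefore form a regular sequence on it. This proves the first assertion, and shows that the Koszul complex $\CF\otimes\ext^\bullet\CE$ resolves $\CG$. The other assertions follow on splitting this finite resolution into short exact sequences, starting from the left.
\end{proof}

\section{One more point and a hidden symmetry}\label{sec_point}

In this section and the next one, $\ba$ is nonresonant and $N=n+1$. Set
$$a_N:=-(a_1+\cdots+a_n),\qquad \widehat\ba:=(a_1,\ldots,a_N).$$
The entries of $\widehat\ba$ have sum zero. No proper nonempty subset of them has sum zero, since such a subset or its complement would violate \eqref{nonres}.

Let $\widehat I\subset Q_N$ be the image of the $Q_N$-linear map
$$Q_N[x,y]\longrightarrow Q_N,\qquad f\longmapsto\sum_{i=1}^Na_if(P_i).$$
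Apply this map to the basis $(x-x_N)^r(y-y_N)^s$. We find that $\widehat I$ is generated by the polynomials
\begin{equation}\label{generators}
\sum_{i=1}^na_i\,(x_i-x_N)^r(y_i-y_N)^s,\qquad r+s>0.
\end{equation}
The substitution $P_i\mapsto P_i-P_N$ identifies $Q_n$ with the ring of translation invariant elements of $Q_N$, and so extends the action of $\SG_n$ on $Q_n$ to $\SG_N$. Over this subring, $Q_N$ is a polynomial ring in the invariants $\bar x=x_1+\cdots+x_N$ and $\bar y=y_1+\cdots+y_N$. By \eqref{generators},
\begin{equation}\label{translation}
Q_N/\widehat I\ \simeq\ R_n^{\ba}\otimes\C[\bar x,\bar y].
\end{equation}
It follows that the whole stabilizer $\SG_{\widehat\ba}\subset\SG_{n+1}$ acts on $R_n^\ba$, and that \eqref{translation} is equivariant. This group can be larger than $\SG_\ba$. For instance, $\ba=(2,2,2,-3)$ gives $\SG_{\widehat\ba}=\SG_3\times\SG_2$.

\begin{theo}\label{hidden}
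The bigraded character of $\SG_{\widehat\ba}$ on $R_n^\ba$ is the restriction of the virtual character of $\SG_{n+1}$ whose Frobenius characteristic is
\begin{equation}\label{nablap}
M\,\Phi_{n+1}=\frac{(-1)^n\,\nabla p_{n+1}}{[n+1]_q\,[n+1]_t}.
\end{equation}
\end{theo}

\begin{proof}[\bf Proof.]
On $X_N$ we have $B=\CO\oplus B'$, where $\CO$ is spanned by $1$ and $B'$ is the kernel of the trace. The bundle $B'$ has rank $n$. Consider
$$s_\ba:B\longrightarrow\CO,\qquad f\longmapsto\sum_{i=1}^Na_if(P_i).$$
This map kills $1$, so it has the same image and the same zeros as its restriction to $B'$.

At a zero of $s_\ba$ we have $\sum_ia_if(P_i)=0$ for every polynomial $f$. By interpolation, the weights of each class of coincident points have sum zero. This forces $P_1=\cdots=P_N$. By Lemma~\ref{punctual}, the zero set of $s_\ba$ thus has dimension at most
$$2+(N-1)=\dim X_N-n.$$
Each $\ext^jB'$ is a direct summand of $\ext^jB$. By Theorem~\ref{haiman}, we may therefore apply Lemma~\ref{koszul} with $\CF=\CO$ and $\CE=B'$. Since $Q_N[x,y]$ maps onto $H^0(B)$, the image of $H^0(B')$ in $H^0(\CO)=Q_N$ is exactly $\widehat I$. We obtain an exact sequence of bigraded $\SG_{\widehat\ba}$-modules
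\begin{equation}\label{resolution}
0\to H^0(\ext^nB')\to\cdots\to H^0(B')\to Q_N\to Q_N/\widehat I\to0.
\end{equation}
The terms $H^0(\ext^jB')$ are $\SG_N$-modules which do not involve $\ba$. From $\ext^jB=\ext^jB'\oplus\ext^{j-1}B'$ and Theorem~\ref{haiman}(iii),
$$\sum_j(-1)^j\Frob H^0(\ext^jB')=\sum_{\mu\vdash N}\Big(\sum_j(-1)^je_j[B_\mu-1]\Big)\frac{T_\mu\widetilde H_\mu}{w_\mu}=\Phi_N.$$
Together with \eqref{translation} and \eqref{Phi}, this proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(a).]
The weights $(1,\ldots,1)$ are nonresonant. For them, Theorem~\ref{hidden} and \eqref{dual} say that the restriction of \eqref{nablap} to $\SG_n$ is the character of $\CD_n$. For arbitrary nonresonant $\ba$, they say that its further restriction to $\SG_\ba$ is the character of $\CD_n^\ba$.
\end{proof}

The bundle $B'$ and its exterior powers already occur in Haiman's resolution of the punctual Hilbert scheme \cite{H98}. The new ingredient in \eqref{resolution} is the section $s_\ba$, which is not symmetric and so is defined on $X_N$ rather than on $H_N$. Sheaves on the Hilbert scheme related to $\nabla p_N$ are studied in \cite{BCG}. A different construction, which extends the parking function representation from $\SG_n$ to $\SG_{n+1}$, is due to Berget and Rhoades~\cite{BR}.

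\section{An explicit generator}

Let $\xi=\xi_1,\ldots,\xi_n$ be auxiliary variables. For $\sigma\in\SG_n$ and $h\in\C[\xi]$, let $\CT_\sigma(h/\Delta)$ be the constant term of the Laurent expansion of $h(\xi)/\Delta(\xi)$ in the region $|\xi_{\sigma(1)}|>\cdots>|\xi_{\sigma(n)}|$. Put $A_j(\sigma)=a_{\sigma(1)}+\cdots+a_{\sigma(j)}$, and define a linear form on $\C[\xi]$ by
$$\psi(h):=\sum_{\sigma\in\SG_n}\frac{\CT_\sigma(h/\Delta)}{A_1(\sigma)\cdots A_n(\sigma)}.$$
It vanishes in all degrees other than $\binom n2$, so it extends to power series. We set $\Delta_n^\ba(\mbf{x}):=\psi(e^{\mbf{x}\cdot\xi})$. With $v_n(\mbf{x}):=\CT_{\mathrm{id}}(e^{\mbf{x}\cdot\xi}/\Delta)$, this reads
\begin{equation}\label{delta}
\Delta_n^{\ba}(\mbf{x})=\sum_{\sigma\in\SG_n}\frac{\sign(\sigma)\ v_n(x_{\sigma(1)},\ldots,x_{\sigma(n)})}{a_{\sigma(1)}\,(a_{\sigma(1)}+a_{\sigma(2)})\cdots(a_{\sigma(1)}+\cdots+a_{\sigma(n)})}.
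\end{equation}
The polynomial $v_n$ is the iterated residue which computes the volume of the flow polytope of a complete graph \cite{BV}, although we do not use this fact. For example, $v_2=x_1$ and $v_3=x_1^2x_2/2+x_1^3/6$. For $n=3$, multiplying \eqref{delta} by $4(a_1+a_2+a_3)$ gives the polynomial computed in \cite{BGW}. The formula shows that the antisymmetry under simultaneous permutation of $\ba$ and $\mbf{x}$, noticed there for $n=3$, holds for all $n$.

Let $C^\ba$ be the quotient of $\C[\xi]$ by the polynomials $\sum_ia_i\xi_i^m$ with $1\le m\le n$. By the theorem of \cite{BGW} recalled in the introduction, it is an Artinian complete intersection. Its socle is therefore its component of degree $\binom n2$, which has dimension one.

\begin{prop}\label{residue}
The form $\psi$ descends to $C^\ba$, and the pairing $(h,h')\mapsto\psi(hh')$ on $C^\ba$ is nondegenerate.
\end{prop}

\begin{proof}[\bf Proof.]
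Let $m\ge1$. With the convention $\xi_{\sigma(n+1)}=0$, summation by parts gives $\sum_ia_i\xi_i^m=\sum_jA_j(\sigma)(\xi_{\sigma(j)}^m-\xi_{\sigma(j+1)}^m)$. Hence
$$\psi\Big(h\sum_ia_i\xi_i^m\Big)=\sum_{j=1}^n\ \sum_{\sigma\in\SG_n}\frac1{\prod_{l\ne j}A_l(\sigma)}\,\CT_\sigma\frac{h\,(\xi_{\sigma(j)}^m-\xi_{\sigma(j+1)}^m)}{\Delta}.$$
The terms with $j=n$ vanish, because the expansion of $1/\Delta$ has no negative power of $\xi_{\sigma(n)}$. For $j<n$, pair $\sigma$ with the permutation $\sigma'$ obtained by exchanging $\sigma(j)$ and $\sigma(j+1)$. The sums $A_l$ with $l\ne j$ are the same for both. The factor $\xi_{\sigma(j)}-\xi_{\sigma(j+1)}$ of $\Delta$ divides the numerator, and all other factors are expanded in the same way for $\sigma$ and $\sigma'$. Since the two numerators are opposite, the two terms cancel. Thus $\psi$ descends to $C^\ba$.

Grouping permutations by the value of $\sigma(n)$, we find by induction on $n$ that
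$$\psi(\Delta)=\sum_{\sigma}\frac1{A_1(\sigma)\cdots A_n(\sigma)}=\frac1{a_1\cdots a_n}\neq0.$$
So $\psi$ is nonzero on the socle, which is contained in every nonzero ideal of $C^\ba$.
\end{proof}

The next step follows Haiman's proof of the unweighted operator theorem \cite[Section~4]{H02}, in restricting sections to a chart of the form \eqref{chart}.

\begin{prop}\label{embedding}
Put $c(x)=c_1x+\cdots+c_nx^n$. The homomorphism
$$\theta:Q_n\longrightarrow C^\ba[c_1,\ldots,c_n],\qquad x_i\mapsto\xi_i,\quad y_i\mapsto c(\xi_i),$$
has kernel $I_n^\ba$.
\end{prop}

\begin{proof}[\bf Proof.]
Let $\CZ\subset X_N$ be the zero scheme of $(s_\ba,x_N,y_N):B'\oplus\CO^2\to\CO$. At its points all the $P_i$ are at the origin, so $\dim\CZ\le n=2N-(n+2)$. By Lemma~\ref{koszul} and \eqref{generators}, the scheme $\CZ$ is Cohen--Macaulay of pure dimension $n$, and
$$H^0(\CZ,\CO)=Q_N/\big(\widehat I+(x_N,y_N)\big)=R_n^\ba.$$
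A point of $\CZ$ lies outside $U_x$ exactly when $J+(x)$ has colength at least $2$. By Lemma~\ref{punctual}, with $x$ and $y$ exchanged, these points form a set of dimension at most $n-1$. As $\CZ$ is of pure dimension $n$ and has no embedded components, restriction of functions from $\CZ$ to $\CZ\cap U_x$ is injective.

Use the coordinates \eqref{chart} with $\ell=x$ and $\ell'=y$. On $U_x$ the bundle $B$ has the basis $1,x,\ldots,x^n$. Hence $\CZ\cap U_x$ is defined by $x_N=c_0=0$ and $\sum_{i\le n}a_ix_i^m=0$ for $1\le m\le n$. Its coordinate ring is $C^\ba[c_1,\ldots,c_n]$, and the restriction map is induced by $\theta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(b).]
Let $\mathcal L$ be the right-hand side of the asserted equality. It is a bigraded subspace of $Q_n$. The operators $\partial_{x_i}$ and $E_m$ commute. So $\mathcal L$ is spanned, as $h$ varies, by the coefficients of the monomials in $c_1,\ldots,c_n$ in
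$$\exp\Big(\sum_{m=1}^nc_mE_m\Big)h(\partial_{\mbf{x}})\,\Delta_n^\ba=\psi\Big(h(\xi)\,\exp\sum_{i=1}^n\big(x_i\xi_i+y_i\,c(\xi_i)\big)\Big).$$
The pairing of $f\in Q_n$ with this expression is $\psi(h\,\theta(f))$. By Proposition~\ref{residue}, $f$ is orthogonal to $\mathcal L$ if and only if $\theta(f)=0$. By Proposition~\ref{embedding}, this means that $f\in I_n^\ba$. Taking orthogonals in each bidegree, we get $\mathcal L=\CD_n^\ba$.
\end{proof}

\section{Adding $k$ points on a line}\label{sec_line}

We turn to Theorem~\ref{maink}. Now $N=n+k$, and the $k$ additional points are required to lie on the line $y=0$. We write $z_j=x_{n+j}$, and let $\SG_k$ permute the last $k$ points. Put
$$u_j=e_j(z_1,\ldots,z_k),\qquad g(x)=\prod_{j=1}^k(x-z_j),\qquad \delta=\prod_{i<j}(z_i-z_j),$$
and $A=Q_n[u_1,\ldots,u_k]$. Consider the closed subscheme
$$W:=\{y_{n+1}=\cdots=y_N=0\}\subset X_N.$$
Let $W^\circ\subset W$ be the open subscheme where all $N$ points are distinct. It is isomorphic to an open subset of an affine space of dimension $N+n$.

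We would like to have $J\subset(g,y)$ on $W$. This holds on $W^\circ$, but for $k\ge2$ the scheme $W$ has other components. We remove them by taking alternating sections. The natural map $\rho:W\to H_N\times\Spec A$ is finite and $\SG_k$-invariant. Let $\CF$ be the sign isotypic summand of $\rho_*\CO_W$, and let $V$ be the closure of $\rho(W^\circ)$, with its reduced structure.

\begin{prop}\label{alternating}
The sheaf $\CF$ is an $\CO_V$-module, Cohen--Macaulay of pure dimension $N+n$. The sheaves $\CF\otimes\ext^jB$ have no higher cohomology. Moreover $H^0(\CF)=A\,\delta$, and the natural map $A[x,y]\,\delta\to H^0(\CF\otimes B)$ is onto.
\end{prop}

\begin{proof}[\bf Proof.]
We first describe the components of $W$. Coincidence of the points $P_i$ defines a partition of $\{1,\ldots,N\}$, say into $b$ blocks. Suppose that $b'$ of these blocks meet $\{n+1,\ldots,N\}$. Each such block $\beta$ corresponds to a point of the line $y=0$, and we let $r_\beta\ge1$ be the local colength of $J+(y)$ at this point. Stratify $W$ by the partition and the numbers $r_\beta$. By Lemma~\ref{punctual}, a stratum has dimension at most
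$$2(b-b')+b'+(N-b)-\sum_\beta(r_\beta-1)=N+(b-b')-\sum_\beta(r_\beta-1).$$
This is at most $N+n$, with equality only if $\{1\},\ldots,\{n\}$ are blocks and all $r_\beta$ equal $1$. Call the strata with these two properties {\em principal}.

Since $N+n=2N-k$, Lemma~\ref{koszul} applies to the sheaves $\ext^jB$ on $X_N$ and the functions $y_{n+1},\ldots,y_N$. It shows that $W$ is Cohen--Macaulay of pure dimension $N+n$, that $\ext^jB$ has no higher cohomology on $W$, and that
$$H^0(W,\ext^jB)=H^0(X_N,\ext^jB)\big/(y_{n+1},\ldots,y_N)H^0(X_N,\ext^jB).$$
In particular $H^0(W,\CO)=Q_n[z_1,\ldots,z_k]$, whose alternating part is $A\,\delta$. As $\rho$ is finite and $\CF$ is a direct summand of $\rho_*\CO_W$, all the assertions now follow from Theorem~\ref{haiman}(ii), except that $\CF$ is an $\CO_V$-module.

Let $w$ be a closed point of a principal stratum other than $W^\circ$. Then $P_i=P_j$ at $w$ for some $j>i>n$. We claim that the transposition $\tau=(i\,j)$, which fixes $w$, acts trivially on the local ring $\CO_{W,w}$. Since all $r_\beta$ equal $1$, each nonreduced local factor of $\C[x,y]/J$ is of the form $\C[y]/(y^m)$. Hence $w\in U_\ell$ for a general linear form $\ell$. Take $\ell'=y$ in \eqref{chart}. Then
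$$y_i-y_j=c(\ell_i)-c(\ell_j)=(\ell_i-\ell_j)\,\gamma,$$
where $\gamma$ is a polynomial whose value at $w$ is the derivative $c'(\ell_i)$. This value is not zero: the local factor at $P_i$ is $\C[\ell]/(\ell-\ell_i)^m$ with $m\ge2$, and $y=c(\ell)$ generates its maximal ideal. Since $y_i=y_j=0$ on $W$, we get $\ell_i=\ell_j$ in $\CO_{W,w}$. Thus $\tau$ fixes the images in $\CO_{W,w}$ of all coordinates of the chart, which proves the claim.

A local section of $\CF$ is negated by $\tau$, so its germ at $w$ is zero. Every component of $W$ has a dense open subset contained in a principal stratum. Therefore local sections of $\CF$ have zero germ at the generic point of each component other than the closure of $W^\circ$. As $W$ has no embedded components, a local section of $\CF$ that vanishes on $W^\circ$ is zero. Since $W^\circ$ is reduced, this applies to the product of any local section of $\CF$ with a function vanishing on $V$. So the ideal of $V$ annihilates $\CF$.
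\end{proof}

On a dense subset of $V$ we have $J\subset(g,y)$, and $J$ vanishes at $P_1,\ldots,P_n$. Since $V$ is reduced and $\CO_V[x,y]/(g,y)$ is a free $\CO_V$-module, we get well defined maps on all of $V$: the evaluations $B\to\CO_V$ at the $P_i$, and a surjection $B\to\CO_V[x,y]/(g,y)$. Let $\CE$ be the kernel of this surjection. Then
\begin{equation}\label{split}
B=\CE\oplus\CO_V\oplus\CO_V\,x\oplus\cdots\oplus\CO_V\,x^{k-1},
\end{equation}
and $\CE$ is a vector bundle of rank $n$, with fibers $(g,y)/J$. By Proposition~\ref{alternating}, the sheaves $\CF\otimes\ext^j\CE$ have no higher cohomology. Put
$$\CC_j:=H^0(V,\CF\otimes\ext^j\CE).$$
These are finitely generated bigraded $A$-modules with an action of $\SG_n$, and they do not involve the weights. Finally, extend $f\mapsto\varphi_f$ to an $A$-linear map $A[x,y]\to A$, and set
$$\CR^\ba:=A\big/\big(\varphi_f\mid f\in(g,y)A[x,y]\big).$$
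Giving the $u_j$ complex values turns $\CR^\ba$ into $R^\ba((g,y))$. In particular, setting them to zero gives $R^\ba_{n,k}$.

\begin{theo}\label{flat}
For nonresonant $\ba$, the ring $\CR^\ba$ is a free $\C[u_1,\ldots,u_k]$-module of finite rank. The bigraded character of $\SG_\ba$ on $R_{n,k}^\ba$ is the restriction of the virtual character of $\SG_n$ with Frobenius characteristic
\begin{equation}\label{Fnk}
F_{n,k}:=q^{-\binom k2}\,(q)_k\sum_{j=0}^n(-1)^j\Frob\CC_j.
\end{equation}
\end{theo}

\begin{proof}[\bf Proof.]
The map $s:\CE\to\CO_V$ given by $f\mapsto\sum_{i\le n}a_if(P_i)$ makes $\CC=\CC_\bullet$ a complex. The surjection $A[x,y]\,\delta\to H^0(\CF\otimes B)$ is compatible with \eqref{split} and the decomposition
$$A[x,y]=(g,y)\oplus A\oplus Ax\oplus\cdots\oplus Ax^{k-1}.$$
So $(g,y)\,\delta$ maps onto $\CC_1$, and $H_0(\CC)=\CR^\ba\,\delta$.

Now consider the map $(s,u_1,\ldots,u_k):\CE\oplus\CO_V^k\to\CO_V$, whose source has rank $N$. At one of its zeros, all the $z_j$ vanish, $J\subset(x^k,y)$, and $\varphi_f=0$ for every $f\in(x^k,y)$. By Lemma~\ref{support}, the points $P_1,\ldots,P_n$ are then at the origin. Since $V\subset\rho(W)$, the ideal $J$ vanishes only at the origin. Hence $J\in H_{N,r}$ for some $r\ge k$. By Lemma~\ref{punctual}, the zero set has dimension at most $n=(N+n)-N$, and Lemma~\ref{koszul} applies to $\CF$.

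Let $\CC^{(m)}$ be the tensor product of $\CC$ with the Koszul complex of $u_1,\ldots,u_m$. We have just shown that $\CC^{(k)}$ is a resolution of $R^\ba_{n,k}\,\delta$. The elements $u_j$ and $\delta$ have bidegrees $(j,0)$ and $(\binom k2,0)$, so taking Euler characteristics gives \eqref{Fnk}.

It remains to prove freeness. The complex $\CC^{(m)}$ is the cone of multiplication by $u_m$ on $\CC^{(m-1)}$. Suppose that $H_i(\CC^{(m)})=0$ for all $i>0$. Then $u_m$ is injective on $H_0(\CC^{(m-1)})$, and surjective on $H_i(\CC^{(m-1)})$ for $i>0$. The latter modules vanish, by the graded Nakayama lemma. By descending induction on $m$, the sequence $u_1,\ldots,u_k$ is regular on the graded ring $\CR^\ba$. So $\CR^\ba$ is free over $\C[u_1,\ldots,u_k]$, of rank $\dim R^\ba_{n,k}$.
\end{proof}

An ideal $K$ of finite colength is {\em curvilinear} if $\C[x,y]/K$ is a product of rings of the form $\C[\varepsilon]/(\varepsilon^m)$. The following corollary contains the first assertion of Theorem~\ref{maink}.

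\begin{coro}\label{curvilinear}
If $\ba$ is nonresonant and $K$ is curvilinear of colength $k\geq 1$, then
$$\dim R^\ba(K)=k\,(n+k)^{n-1}.$$
\end{coro}

\begin{proof}[\bf Proof.]
A general linear form $\ell$ generates $\C[x,y]/K$. Thus $K=(g(\ell),\ell'-c(\ell))$ for some polynomials $g$ and $c$, with $g$ monic of degree $k$. Applying a polynomial automorphism of the plane to all the $P_i$, we may assume that $K=(g(x),y)$. By Theorem~\ref{flat}, the dimension does not depend on $g$. So we may take $K$ to be the intersection of $k$ distinct maximal ideals $\mathfrak m_1,\ldots,\mathfrak m_k$.

By Lemma~\ref{support}, the local factors of $R^\ba(K)$ are then indexed by the maps $\phi:\{1,\ldots,n\}\to\{1,\ldots,k\}$, the point $P_i$ being the zero of $\mathfrak m_{\phi(i)}$. For every $m$, the Chinese remainder theorem shows that $K$ maps onto $\prod_j\mathfrak m_j/\mathfrak m_j^m$. Hence the local factor indexed by $\phi$ is defined by the separate relations
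$$\sum_{\phi(i)=j}a_if(P_i)=0,\qquad f\in\mathfrak m_j,\quad1\le j\le k.$$
After translations, it is the tensor product of the rings $R_{n_j}^{\ba_j}$, where $n_j=|\phi^{-1}(j)|$ and $\ba_j$ is the restriction of $\ba$ to $\phi^{-1}(j)$. Each $\ba_j$ is nonresonant, so Theorem~\ref{main} gives
$$\dim R^\ba(K)=\sum_\phi\prod_{j=1}^k(n_j+1)^{n_j-1}.$$
This sum counts the forests on $n+k$ labeled vertices in which each tree contains exactly one of $k$ prescribed vertices. By Cayley's formula there are $k(n+k)^{n-1}$ of them.
\end{proof}

\section{The Frobenius characteristic}

Theorem~\ref{flat}, applied to $\ba=(1,\ldots,1)$, shows that $F_{n,k}$ is the characteristic of a genuine $\SG_n$-module. To finish the proof of Theorem~\ref{maink} we have to evaluate it.

Recall that the $\widetilde H_\mu$ are orthogonal for the scalar product $\langle f,h\rangle_*$, defined as the Hall product of $f$ with $(\omega h)[MZ]$, and that $\langle\widetilde H_\mu,\widetilde H_\mu\rangle_*=w_\mu$. We write $f^\perp$ for the adjoint of multiplication by $f$ under the Hall product. We use two identities of Garsia and Haglund~\cite{GH02}. First, if $G$ is a homogeneous symmetric function, $\nu$ is a nonempty partition and $G\,\widetilde H_\nu=\sum_\mu d^G_{\mu\nu}\widetilde H_\mu$, then
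\begin{equation}\label{GH1}
\sum_\mu d^G_{\mu\nu}\,T_\mu\Pi_\mu=T_\nu\Pi_\nu\,(\nabla G)[MB_\nu].
\end{equation}
Second,
\begin{equation}\label{GH2}
e_n\!\left[Z\,\frac{1-q^k}{1-q}\right]=(1-q^k)\sum_{\nu\vdash n}h_k[(1-t)B_\nu]\,\frac{\Pi_\nu\widetilde H_\nu}{w_\nu}.
\end{equation}

\begin{prop}
We have $F_{n,k}=\nabla e_n\big[Z\,(1-q^k)/(1-q)\big]$.
\end{prop}

\begin{proof}[\bf Proof.]
By the proof of Proposition~\ref{alternating}, the Koszul complex of $y_{n+1},\ldots,y_N$ on $H^0(X_N,\ext^jB)$ resolves $H^0(W,\ext^jB)$. These variables span the permutation representation $\C^k$ of $\SG_k$, and the virtual module $\sum_i(-t)^i\,\mathrm{sign}\otimes\ext^i\C^k$ has characteristic $e_k[(1-t)Z]$. Taking alternating parts, we get
$$\Frob H^0(\CF\otimes\ext^jB)=e_k[(1-t)Z]^\perp\,\Frob H^0(X_N,\ext^jB).$$
Multiply by $(-v)^j$, where $v$ is a new variable, and sum over $j$. By \eqref{split} and Theorem~\ref{haiman}(iii),
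$$\prod_{i=0}^{k-1}(1-vq^i)\ \sum_j(-v)^j\Frob\CC_j=e_k[(1-t)Z]^\perp\sum_{\mu\vdash N}\frac{T_\mu\widetilde H_\mu}{w_\mu}\prod_{(i,j)\in\mu}(1-vq^it^j).$$
Dividing by $1-v$ and setting $v=1$, we find
$$F_{n,k}=q^{-\binom k2}(1-q^k)\ e_k[(1-t)Z]^\perp\,\Phi_N.$$
Under $\langle\ ,\ \rangle_*$, the operator $e_k[(1-t)Z]^\perp$ is adjoint to multiplication by $G=h_k[Z/(1-q)]$. Since $G=\widetilde H_{(k)}/(q)_k$, we have $\nabla G=q^{\binom k2}G$. Hence, for $\nu\vdash n$, identity \eqref{GH1} gives
\begin{align*}
\langle F_{n,k},\widetilde H_\nu\rangle_*&=q^{-\binom k2}(1-q^k)\sum_\mu d^G_{\mu\nu}\,T_\mu\Pi_\mu\\
&=(1-q^k)\,T_\nu\Pi_\nu\,h_k[(1-t)B_\nu].
\end{align*}
The left-hand side is the coefficient of $\widetilde H_\nu/w_\nu$ in $F_{n,k}$. Comparison with \eqref{GH2} proves the proposition. In view of \eqref{dual}, Theorem~\ref{flat} and Corollary~\ref{curvilinear}, this also completes the proof of Theorem~\ref{maink}.
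\end{proof}

For example, when $n=2$ and $a_1a_2(a_1+a_2)\ne0$, the space $\CD^\ba_{2,k}$ has Hilbert series $[k]_q\,([k+1]_q+t)$ and dimension $k(k+2)$.

\section{Closing remarks}

The hypothesis on $K$ in Corollary~\ref{curvilinear} cannot be dropped. Take $K=(x,y)^2$, of colength $3$, with $n=2$ and $\ba=(1,1)$. Write $P_1=\alpha+\beta$ and $P_2=\alpha-\beta$, with $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$. The ideal $I^\ba(K)$ is generated by the three quadrics $\alpha_i\alpha_j+\beta_i\beta_j$ and the four cubic monomials in $\alpha$. The quotient has Hilbert function $1,4,7,4$. Its dimension is thus $16$, whereas $k(n+k)^{n-1}=15$.

The system \eqref{system} makes sense in any number of sets of variables, and the proof of Lemma~\ref{support} shows that its solution space is finite dimensional exactly for nonresonant weights. On this set of weights the dimension is constant for one set of variables, by \cite{BGW}, and for two, by Theorem~\ref{main}. Our method depends on the geometry of Hilbert schemes of surfaces, and we do not know whether the dimension is still constant for three sets of variables.

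\end{document}
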